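\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\wti}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfx}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

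\title[Subvarieties of small codimension in Siegel moduli spaces]
{Monodromy of subvarieties of small codimension\\ in Siegel moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mondello and Salvati Manni states that a complete intersection of
codimension at most $g-2$ in a Siegel moduli space of genus $g\geq 3$ lifts to
finitely many irreducible components in the Siegel upper half-space $\HH_g$.
We give a short proof, valid for every subvariety of such codimension.
It is an induction, in which one cuts a rational translate of the subvariety
with $\HH_1\times\HH_{g-1}$ and projects to the second factor.
The only arithmetic input is Mennicke's congruence subgroup theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The group $\Gamma_g:=\Sp_{2g}(\ZZ)$ acts on the \emph{Siegel upper half-space}
$\HH_g$, the set of complex symmetric $g\times g$ matrices with positive-definite
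imaginary part. For a subgroup $\Gamma$ of finite index, the quotient
$\calA_g(\Gamma):=\HH_g/\Gamma$ parametrizes principally polarized Abelian
varieties with a level structure.

An irreducible subvariety $Z\subset\calA_g(\Gamma)$ may break into several pieces
at a higher level, and its preimage $\wti Z\subset\HH_g$ may have infinitely many.
Freitag \cite[Theorem 4.7]{Fr91} showed that, for divisors in genus $g\geq 3$, the
splitting at finite levels eventually stops. To describe what happens in $\HH_g$,
we use the terminology of \cite{MSM}.

\begin{dfx}[Two notions of irreducibility]
We call $Z$ \emph{absolutely irreducible} if $\wti Z/\Gamma'$ is irreducible for all
finite-index subgroups $\Gamma'\subseteq\Gamma$, and \emph{universally irreducible}
if the analytic set $\wti Z$ itself is irreducible.
\end{dfx}

According to the main theorem of Mondello and Salvati Manni \cite{MSM}, the two
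notions agree for complete intersections of codimension at most $g-2$, and the
preimage of any such complete intersection has finitely many components.
Their proof moves $Z$ until it meets the Jacobian locus, using the non-vanishing of
tautological classes on $\calM_g$. It then follows the intersection to the
Deligne--Mumford boundary to find Dehn twists, transfers them to the smooth locus of
$Z$ through Whitney stratifications, and applies the arithmeticity criterion of
Singh and Venkataramana \cite{SV}.

The purpose of this note is to replace all these steps by an induction that takes
place in the interior of the moduli space.

\subsection{Setting and conventions}

Varieties are complex and quasi-projective. Subvarieties are closed and reduced but
may be reducible, and a bound on the codimension refers to every component.
The quotients $\calA_g(\Gamma)$ are regarded as orbifolds, so local properties of $Z$
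are by definition those of $\wti Z$.

We write $\Gamma_g(n)$ for the kernel of reduction modulo $n$ on $\Gamma_g$, and
$\calA_g(n)$ for the corresponding quotient. If $n\geq 3$, then $\Gamma_g(n)$ is
torsion-free and $\calA_g(n)$ is a smooth variety of dimension $d_g:=g(g+1)/2$, with
universal cover $\HH_g$ and deck group $\Gamma_g(n)$.

An \emph{immersion of codimension $k$} is a morphism $f:X\to\calA_g(n)$ with
everywhere injective differential, where $X$ is a smooth connected variety of
dimension $d_g-k$. We do not require $f$ to be injective or proper.

\subsection{Main results}

Throughout, $\Gamma$ denotes a subgroup of finite index in $\Gamma_g$.

\begin{mthm}\label{mthm:components}
Let $g\geq 3$, and let $Z\subset\calA_g(\Gamma)$ be any subvariety of codimension at
most $g-2$.
\begin{itemize}
\item[(i)] The number of irreducible components of $\wti Z$ is finite.
\item[(ii)] Absolute irreducibility of $Z$ implies universal irreducibility.
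\end{itemize}
\end{mthm}

For complete intersections, (i) and (ii) are Theorems B$'$ and B of \cite{MSM}.
For general subvarieties the bound in (i) is sharp (Example \ref{ex:sharp}).
We deduce Theorem \ref{mthm:components} from the following statement, which is
better suited to induction.

\begin{mthm}\label{mthm:monodromy}
Let $g\geq 2$ and $n\geq 3$. If $f:X\to\calA_g(n)$ is an immersion of codimension
$k\leq g-2$, then the image of $\pi_1(X)\to\Gamma_g(n)$ has finite index.
\end{mthm}

For divisors, Hain \cite{Ha} had proved that the closure of this image in
$\Sp_{2g}(\widehat{\ZZ})$ has finite index; see \cite{LW} for related work on
$\calM_g$ in positive characteristic. Theorem \ref{mthm:monodromy} concerns the
discrete group itself.

Combining Theorem \ref{mthm:components} with the known description of divisors by
modular forms, we also recover Theorem A and Corollary C of \cite{MSM}. No Lefschetz
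theorem is needed.

\begin{mcor}\label{mcor:divisors}
Assume $g\geq 3$.
\begin{itemize}
\item[(i)] If $D\subset\calA_g(\Gamma)$ is a non-zero effective divisor, then any two
irreducible components of $\wti D$ meet. Hence $\wti D$ is connected, and it is
irreducible whenever $D$ is locally irreducible or absolutely irreducible.
\item[(ii)] A non-constant Siegel modular form is a product of finitely many modular
forms whose divisors in $\HH_g$ are reduced and irreducible.
\end{itemize}
\end{mcor}

Several ideas below have earlier sources. Rational translates are already used in
\cite{MSM}, although we rely on no result of that paper. Lemma \ref{lm:position} is a
variant of the infinitesimal argument by which Colombo and Pirola \cite{CP} and Izadi
\cite{Iz} find non-simple Abelian varieties in subvarieties of small codimension.
Translates of product loci also appear in the study of compact subvarieties of
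$\calA_g$ in \cite{GMST}. The normal subgroup in the inductive step is the one from
Goursat's lemma, identity \eqref{eq:lantern} is the homological form of the lantern
relation, and the commutator computations in the appendix are of a classical kind
(compare \cite{Me,BMS}).

\subsection{Structure of the paper}

Section \ref{sec:monodromy} fixes the notation for monodromy groups and recalls two
facts on subgroups of $\Gamma_g$. In Section \ref{sec:translates} we put an immersion
in general position with respect to the product loci. The main results are proven in
Section \ref{sec:main}, using a short criterion for finite index given in Section
\ref{sec:criterion}. Appendix \ref{app:normal} derives the second of the two recalled
facts from the first.

\section{Covering spaces and monodromy}\label{sec:monodromy}

\subsection{Monodromy groups}\label{ssc:monodromy}

Let $X$ be a smooth connected variety and $f:X\to\calA_g(n)$ a morphism, with
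$n\geq 3$. A point $(x,\tau)$ of the covering space $X\times_{\calA_g(n)}\HH_g$
determines a homomorphism $\pi_1(X,x)\to\Gamma_g(n)$. Its image $\Delta$ is the
\emph{monodromy group} of $f$ at $(x,\tau)$. Equivalently, $\Delta$ is the stabilizer
of the connected component through $(x,\tau)$. Thus the connected components of this
covering space correspond to the cosets in $\Gamma_g(n)/\Delta$, and another choice
of $(x,\tau)$ replaces $\Delta$ by a conjugate.

If $f$ is an immersion, then on a small connected open subset $U\subset X$ (in the
classical topology) it lifts to an embedding $\tilde f:U\to\HH_g$. We call the
submanifold $B=\tilde f(U)$ a \emph{branch} of $f$. The monodromy group at
$(x,\tilde f(x))$ is the same for all $x\in U$, and we refer to it as the monodromy
group of the branch.

\begin{lm}[\'Etale maps and non-constant maps]\label{lm:basic}
Let $f$ and $\Delta$ be as above.
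\begin{itemize}
\item[(i)] If $f$ is \'etale, then $\Delta$ has finite index in $\Gamma_g(n)$.
\item[(ii)] If $f$ is not constant, then $\Delta$ is infinite.
\end{itemize}
\end{lm}

\begin{proof}
(i) Over some dense Zariski-open $O\subset\calA_g(n)$, the map $f$ is a finite
connected covering. So $\pi_1(f^{-1}(O))$ has finite index in $\pi_1(O)$, and
$\pi_1(O)$ surjects onto $\pi_1(\calA_g(n))$.

(ii) A finite $\Delta$ is trivial, because $\Gamma_g(n)$ has no torsion. In that case
$f$ lifts to a holomorphic map from $X$ to $\HH_g$, which is biholomorphic to a
bounded domain. By Riemann's extension theorem, a bounded holomorphic function on $X$
extends to a normal projective compactification, and so is constant.
\end{proof}

\subsection{Subgroups of $\Gamma_g$}

Let $\omega$ be the standard symplectic form on $\ZZ^{2g}$. For $v\in\ZZ^{2g}$, let
$T_v\in\Gamma_g$ be the transvection $x\mapsto x+\omega(x,v)v$.

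\begin{fact}[Mennicke {\cite[Satz 10]{Me}}; see also \cite{BMS}]\label{fact:mennicke}
For $g\geq 2$ and $m\geq 1$, the elements $T_v^m$ with $v\in\ZZ^{2g}$ generate
$\Gamma_g(m)$. In particular, each finite-index subgroup of $\Gamma_g$ contains some
$\Gamma_g(m)$.
\end{fact}

\begin{fact}[Normal subgroups]\label{fact:normal}
For $g\geq 2$, an infinite normal subgroup of a finite-index subgroup of $\Gamma_g$
has finite index.
\end{fact}

Fact \ref{fact:normal} is a well-known case of Margulis' normal subgroup theorem
\cite[Chapter IV]{Ma}. This case is much easier than the general theorem: in Appendix
\ref{app:normal} we obtain it from Fact \ref{fact:mennicke} by taking three
commutators.

\section{Rational translates and product loci}\label{sec:translates}

Here we show that an immersion may be moved by $\Sp_{2g}(\QQ)$, and that a suitable
translate meets the loci $\HH_1\times\HH_{g-1}$ as transversely as possible.

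We use the standard fact that the maps between Siegel moduli spaces induced by an
element of $\Sp_{2g}(\QQ)$, or by a block-diagonal embedding
$\HH_1\times\HH_{g-1}\to\HH_g$, are morphisms of varieties. This follows from their
modular interpretation by isogenies and products, or from \cite{Bo72}.

\subsection{Translating an immersion}

\begin{lm}[Translation]\label{lm:translate}
Let $g\geq 2$, let $B$ be a branch of an immersion $f:X\to\calA_g(n)$, and let
$M\in\Sp_{2g}(\QQ)$. Then $M\cdot B$ is a branch of an immersion
$f':X'\to\calA_g(n')$ for some $n'\geq 3$. If the monodromy group of $f'$ has finite
index, so does that of $f$.
\end{lm}

\begin{proof}
Choose an integer $d\geq 1$ such that $dM$ and $dM^{-1}$ are integral. For all
$r\geq 1$ we have
\begin{equation}\label{eq:levels}
M^{-1}\Gamma_g(rd^2)M\subseteq\Gamma_g(r),
\qquad
M\,\Gamma_g(rd^2)M^{-1}\subseteq\Gamma_g(r).
\end{equation}
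So, with $n'=nd^2$, the map $\tau\mapsto M^{-1}\tau$ induces an \'etale morphism
$\calA_g(n')\to\calA_g(n)$. Write $B=\tilde f(U)$, and let $X'$ be the connected
component of $X\times_{\calA_g(n)}\calA_g(n')$ containing the points
$(x,[M\tilde f(x)])$ with $x\in U$. The projection $f':X'\to\calA_g(n')$ is an
immersion with branch $M\cdot B$.

Let $\Delta$ and $\Delta'$ be the monodromy groups of $B$ and $M\cdot B$. Projecting
loops from $X'$ to $X$ gives $\Delta'\subseteq M\Delta M^{-1}$. If $\Delta'$ has
finite index, it contains some $\Gamma_g(r)$, and then
$\Gamma_g(rd^2)\subseteq\Delta$ by \eqref{eq:levels}.
\end{proof}

\subsection{General position}\label{ssc:position}

For $j=1,\dots,g$ consider the \emph{product locus}
\[
P_j:=\{\tau\in\HH_g\ |\ \tau_{jl}=0\ \text{for all }l\neq j\}
\ \cong\ \HH_1\times\HH_{g-1}.
\]
The group $\Gamma_1\times\Gamma_{g-1}$ acts on $P_j$ through the corresponding block
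embedding in $\Gamma_g$. We denote by $G_j\subset\Gamma_g$ the image of
$\{1\}\times\Gamma_{g-1}$. It consists of the elements that fix pointwise the
symplectic plane $H_j\subset\ZZ^{2g}$ spanned by the $j$-th and $(g+j)$-th basis
vectors.

Every tangent space of $\HH_g$ is the space $\Sym_g$ of complex symmetric matrices.
Let $e_1,\dots,e_g$ be the standard basis of $\CC^g$. The factor $\HH_1$ of $P_j$ has
tangent line $\CC\cdot e_je_j^t$. The factor $\HH_{g-1}$ has tangent space $S_j$, the
space of symmetric matrices whose $j$-th row and column vanish.

\begin{dfx}[Adapted submanifolds]
A locally closed complex submanifold $B\subset\HH_g$ is \emph{adapted to $P_j$} if, at
some point $\tau\in B\cap P_j$, its tangent space $V$ satisfies
\begin{equation}\label{eq:adapted}
e_je_j^t\notin V
\qquad\text{and}\qquad
V+S_j=\Sym_g.
\end{equation}
\end{dfx}

\begin{lm}[Existence of adapted translates]\label{lm:position}
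Let $B\subset\HH_g$ be a non-empty locally closed complex submanifold of codimension
$k$, with $1\leq k\leq g-1$. There exists $M\in\Sp_{2g}(\QQ)$ such that $M\cdot B$ is
adapted to all of $P_1,\dots,P_g$.
\end{lm}

\begin{proof}
We use only the symplectic transformations $\tau\mapsto A\tau A^t+R$, with
$A\in\mathrm{GL}_g(\RR)$ and $R$ real symmetric. They form a group that is transitive
on $\HH_g$ and in which the rational elements are dense. Conditions
\eqref{eq:adapted} are open and make $B$ transverse to $P_j$ at $\tau$, so being
adapted persists under small translations. It therefore suffices to find a real $M$
in this group, and we may assume that $B$ contains the point $iI$, which lies on
every $P_j$.

Let $V$ be the tangent space of $B$ at $iI$, and let $N\subset\Sym_g$ be its
annihilator for the pairing $\tr(QQ')$. We view $N$ as a $k$-dimensional space of
quadratic forms $Q(z)=z^tQz$. Call a non-zero vector $e\in\CC^g$ \emph{bad} if
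\begin{itemize}
\item[(a)] $Q(e)=0$ for all $Q\in N$, or
\item[(b)] the linear form $e^tz$ divides some non-zero $Q\in N$.
\end{itemize}
Since $k\geq 1$, the points $[e]\in\PP^{g-1}$ of type (a) lie on a quadric. Since a
non-zero quadratic form has at most two linear factors up to scalars, those of type
(b) form a subvariety of dimension at most $k-1<g-1$. Hence the bad vectors have
measure zero in the real unit sphere, and almost every real orthogonal matrix $A$ has
no bad row.

The transformation $\tau\mapsto A\tau A^t$ fixes $iI$ and replaces each $Q(z)$ in $N$
by $Q(A^tz)$. After applying it, none of $e_1,\dots,e_g$ is bad. Now
$\tr(Q\,e_je_j^t)=Q(e_j)$, and the annihilator of $S_j$ consists of the forms
divisible by $z_j$. So the failure of (a) and (b) for $e_j$ is exactly
\eqref{eq:adapted}.
\end{proof}

\section{Subvarieties of small codimension}\label{sec:main}

\subsection{The monodromy has finite index}

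The proof of Theorem \ref{mthm:monodromy} rests on three observations.
\begin{itemize}
\item Cutting an adapted immersion with $P_j$ and projecting to $\HH_{g-1}$ lowers
both the genus and the codimension by one.
\item The fibers of the other projection, to $\HH_1$, produce an infinite normal
subgroup, which forces the monodromy to contain a finite-index subgroup of $G_j$.
\item Finite-index subgroups of $G_1$, $G_2$ and $G_3$ generate a finite-index
subgroup of $\Gamma_g$ (Proposition \ref{prop:criterion}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mthm:monodromy}]
We argue by induction on $k$, for all $g$ and $n$ at once. The case $k=0$ is Lemma
\ref{lm:basic}(i). Let $k\geq 1$, so that $g\geq 3$. By Lemmas \ref{lm:translate} and
\ref{lm:position}, we may assume that $f$ has a branch $B=\tilde f(U)$ adapted to
every $P_j$. Let $\Delta$ be its monodromy group. By Proposition
\ref{prop:criterion}, it is enough to show that $\Delta\cap G_j$ has finite index in
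$G_j$ for each $j$.

Fix $j$, and choose $x\in U$ such that $\tau=\tilde f(x)$ lies in $P_j$ and satisfies
\eqref{eq:adapted}. The inclusion of $P_j$ induces a morphism
$\calA_1(n)\times\calA_{g-1}(n)\to\calA_g(n)$. Form the fiber product
\[
W:=X\times_{\calA_g(n)}\big(\calA_1(n)\times\calA_{g-1}(n)\big),
\]
with its projections $p_1$ to $\calA_1(n)$ and $p_2$ to $\calA_{g-1}(n)$, and let
$y\in W$ be the point determined by $x$ and $\tau$.

Near $y$, the space $W$ is the transverse intersection $B\cap P_j$. So it is smooth at
$y$ of dimension $d_{g-1}+1-k$, with tangent space
$V\cap(\CC\cdot e_je_j^t\oplus S_j)$. The first condition in \eqref{eq:adapted} says
that $dp_2$ is injective at $y$, and the second implies that $dp_1$ is surjective at
$y$. Let $Y$ be a smooth connected Zariski-open neighbourhood of $y$ in $W$ on which
both properties hold.

Let $\Lambda\subseteq\Gamma_1(n)\times\Gamma_{g-1}(n)$ be the image of $\pi_1(Y,y)$,
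computed by lifting loops to paths in $P_j$ that start at $\tau$. Such a path also
lifts the image under $f$ of a loop in $X$ based at $x$. Hence
$\Lambda\subseteq\Delta$ under the block embedding.

The map $p_2:Y\to\calA_{g-1}(n)$ is an immersion of codimension $k-1\leq(g-1)-2$. By
induction, its monodromy group $\pr_2(\Lambda)$ has finite index in $\Gamma_{g-1}$.
This group contains the normal subgroup
\[
K:=\{\gamma\in\Gamma_{g-1}\ |\ (1,\gamma)\in\Lambda\}.
\]
Let $F$ be the connected component through $y$ of the fiber of $p_1:Y\to\calA_1(n)$.
It is a smooth variety of dimension $d_{g-1}-k\geq(g-1)-(g-2)>0$, so $p_2|_F$ is not
constant. The monodromy group of $p_2|_F$ is infinite by Lemma \ref{lm:basic}(ii), and
it lies in $K$ because $p_1$ is constant on $F$.

Since $g-1\geq 2$, Fact \ref{fact:normal} shows that $K$ has finite index in
$\Gamma_{g-1}$. As $\{1\}\times K\subseteq\Delta\cap G_j$, the proof is complete.
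\end{proof}

\subsection{Irreducible components}

\begin{proof}[Proof of Theorem \ref{mthm:components}]
(i) Pulling $Z$ back to a higher level does not change $\wti Z$. So we may assume that
$\Gamma=\Gamma_g(n)$ with $n\geq 3$ and, treating one component at a time, that $Z$ is
irreducible. The inclusion of the smooth locus $Z_{\sm}$ is then an immersion of
codimension at most $g-2$; let $\Delta$ be its monodromy group. The irreducible
components of $\wti Z$ are the closures of the connected components of its smooth
locus $Z_{\sm}\times_{\calA_g(n)}\HH_g$. By Section \ref{ssc:monodromy} there are
$[\Gamma_g(n):\Delta]$ of them, and this number is finite by Theorem
\ref{mthm:monodromy}.

(ii) By (i), the elements of $\Gamma$ that preserve every component of $\wti Z$ form a
subgroup $\Gamma'$ of finite index. Then $\wti Z/\Gamma'$ has as many irreducible
components as $\wti Z$, and for an absolutely irreducible $Z$ it has only one.
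\end{proof}

\begin{example}[Codimension $g-1$]\label{ex:sharp}
Let $Z\subset\calA_g(\Gamma_g)$ be the image of $P_1$, that is, the locus of products
of an elliptic curve and a principally polarized Abelian variety of dimension $g-1$.
It has codimension $g-1$. The loci $P_1+m(e_1e_2^t+e_2e_1^t)$ with $m\in\ZZ$ are
pairwise disjoint irreducible components of $\wti Z$. Thus $g-2$ cannot be replaced by
$g-1$ in Theorem \ref{mthm:components}(i) or in Theorem \ref{mthm:monodromy}.
\end{example}

\subsection{Divisors and modular forms}

Modular forms are allowed to have any finite level, weight in $\frac12\ZZ$ and a
multiplier. For Corollary \ref{mcor:divisors}, and only there, we need the following
classical result of Freitag \cite{Fr83,Fr91}, which relies on work of Borel
\cite{Bo81} and Deligne \cite{De}. It enters the treatment of divisors in \cite{MSM}
as well.

\begin{fact}[Divisors are cut out by modular forms]\label{fact:picard}
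For $g\geq 3$ and $n\geq 3$, each non-zero effective divisor on $\calA_g(n)$ is the
divisor of a modular form of positive weight, with a multiplier of finite order.
\end{fact}

\begin{proof}[Proof of Corollary \ref{mcor:divisors}]
(i) By Theorem \ref{mthm:components}(i), $\wti D$ has finitely many components
$D_1,\dots,D_r$, and so some $\Gamma_g(n)$ with $n\geq 3$ preserves each of them. Thus
$D_i$ is the preimage of a prime divisor of $\calA_g(n)$, and by Fact
\ref{fact:picard} it is the divisor of a modular form $\varphi_i$.

Suitable powers of $\varphi_i$ and $\varphi_l$ are sections of an ample line bundle on
the Satake compactification of $\calA_g(n)$. Their common zero set is therefore
non-empty, of dimension at least $d_g-2$. The boundary has dimension $d_g-g<d_g-2$, so
they have a common zero in $\calA_g(n)$. Hence $D_i\cap D_l\neq\emptyset$, and
$\wti D$ is connected.

If $D$ is locally irreducible, distinct components of $\wti D$ cannot meet, so $r=1$.
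The absolutely irreducible case is Theorem \ref{mthm:components}(ii).

(ii) By Koecher's principle, a modular form without zeros is constant. So a
non-constant form $\varphi$ has a non-zero divisor, which we write as
$\sum_{i=1}^r m_iD_i$ with $D_i=\operatorname{div}(\varphi_i)$ as above. The modular
form $\varphi/\prod_i\varphi_i^{m_i}$ has no zeros, and so it is a constant, which can
be absorbed in one of the factors.
\end{proof}

\section{A criterion for finite index in $\Sp_{2g}(\ZZ)$}\label{sec:criterion}

It remains to prove the group-theoretic statement used in the induction. The groups
$G_j$ and the planes $H_j$ are those of Section \ref{ssc:position}.

\begin{prop}[Three copies of $\Gamma_{g-1}$ suffice]\label{prop:criterion}
Let $g\geq 3$, and let $\Delta$ be a subgroup of $\Gamma_g$ such that $\Delta\cap G_j$
has finite index in $G_j$ for $j=1,2,3$. Then $\Delta$ has finite index in $\Gamma_g$.
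\end{prop}

\begin{proof}
Choose $m\geq 1$ such that $\gamma^m\in\Delta$ for all $\gamma\in G_1\cup G_2\cup G_3$.
Write an arbitrary $v\in\ZZ^{2g}$ as $v=a+b+c$, with $a\in H_1$, $b\in H_2$ and
$c\in H_3\oplus\dots\oplus H_g$. These three vectors span an isotropic subspace.

For $u,u'$ in an isotropic subspace we have $(T_u-I)(T_{u'}-I)=0$. So the
corresponding transvections commute, and multiplying them amounts to adding the maps
$T_u-I$. Since $T_u-I$ is quadratic in $u$, it follows that
\begin{equation}\label{eq:lantern}
T_{a+b+c}=T_{a+b}\,T_{a+c}\,T_{b+c}\,T_a^{-1}\,T_b^{-1}\,T_c^{-1}.
\end{equation}
Each of the six vectors on the right is orthogonal to one of $H_1,H_2,H_3$, so each
factor lies in one of $G_1,G_2,G_3$. Raising \eqref{eq:lantern} to the $m$-th power
gives $T_v^m\in\Delta$. By Fact \ref{fact:mennicke}, $\Delta$ contains $\Gamma_g(m)$.
\end{proof}

\appendix
\renewcommand{\thesection}{\Roman{section}}

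\section{Normal subgroups and transvections}\label{app:normal}

We deduce Fact \ref{fact:normal} from Fact \ref{fact:mennicke}. Write
$[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. For orthogonal vectors
$w,u\in\ZZ^{2g}$, let
\[
E_{w,u}:=T_{w+u}T_w^{-1}T_u^{-1}:\ x\longmapsto x+\omega(x,w)u+\omega(x,u)w.
\]
This element commutes with $T_w$, and it belongs to $\Gamma_g(n)$ if
$u\in n\ZZ^{2g}$. Moreover $\gamma E_{w,u}\gamma^{-1}=E_{\gamma w,\gamma u}$ for
$\gamma\in\Gamma_g$. For $u,u'$ orthogonal to $w$, direct substitution gives
\begin{equation}\label{eq:heisenberg}
E_{w,u}E_{w,u'}=E_{w,u+u'}\,T_w^{\omega(u',u)},
\qquad
[E_{w,u},E_{w,u'}]=T_w^{2\omega(u',u)}.
\end{equation}

\begin{proof}[Proof of Fact \ref{fact:normal}]
The given infinite subgroup $K$ is normalized by some $\Gamma_g(n)$. Let $\Sigma$ be
the set of $v\in\ZZ^{2g}$ such that $K$ contains a positive power of $T_v$. It is
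invariant under $\Gamma_g(n)$.

We first find a non-zero vector in $\Sigma$. Take $\gamma\in K\setminus\{\pm I\}$ and
$v\in\ZZ^{2g}$ such that $v$ and $v'=\gamma v$ are linearly independent. Then
$\delta:=[\gamma,T_v^n]=T_{v'}^nT_v^{-n}$ lies in $K$. Choose $u\in n\ZZ^{2g}$ with
$\omega(u,v)=0$ and $s:=\omega(u,v')\neq 0$. Since $2g\geq 4$, there is a non-zero
$w\in\ZZ^{2g}$ orthogonal to $v$, $v'$ and $u$. We have $\delta w=w$ and
$\delta u=u+nsv'$. By \eqref{eq:heisenberg}, $[\delta,E_{w,u}]$ is the product of
$E_{w,nsv'}$ and a power of $T_w$, and
\[
[[\delta,E_{w,u}],E_{w,u}]=T_w^{2ns^2}.
\]
This element lies in $K$, so $w\in\Sigma$.

Next, let $w$ be any non-zero vector of $\Sigma$. We claim that every $u\in\ZZ^{2g}$
orthogonal to $w$ lies in $\Sigma$. This is clear if $u$ is proportional to $w$.
Otherwise, choose $z\in n\ZZ^{2g}$ with $\omega(u,z)=0$ and $c:=\omega(w,z)\neq 0$.
The vectors $E_{u,\pm z}(w)=w\pm cu$ belong to $\Sigma$, and the claim follows from
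the identity of commuting transvections
\[
T_{w+cu}\,T_{w-cu}=T_w^2\,T_u^{2c^2}.
\]

Any two vectors are orthogonal to a common non-zero vector, so two applications of the
claim give $\Sigma=\ZZ^{2g}$. Finally, $\Gamma_g(n)$ has finitely many orbits on
primitive vectors, since $\Gamma_g$ has only one. Hence a single $m\geq 1$ satisfies
$T_v^m\in K$ for all $v$, and $K\supseteq\Gamma_g(m)$ by Fact \ref{fact:mennicke}.
\end{proof}

\end{document}
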